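\documentclass[reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,mathtools}
\usepackage{a4wide}
\usepackage{esint}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Ca}[theorem]{Corollary}
\newtheorem{Th}[theorem]{Theorem}
\newtheorem{Lm}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Problem}[theorem]{Problem}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\diam}{\operatorname{diam}}

\title[Sharp Continuity of Extensions for Besov Traces]
{The Optimal Modulus of Continuity of Extension Operators for Limiting Traces of Besov Spaces on Metric Measure Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 46E36, 46B80, 60G46}
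\keywords{Besov spaces, traces, metric measure spaces, Ahlfors--David regular sets, nonlinear extension operators, modulus of continuity}

\begin{document}
\allowdisplaybreaks
\begin{abstract}
Let $X$ be a metric measure space with a uniformly locally doubling measure, let $p\in[1,\infty)$ and $\theta\in(0,p)$, and let $E\subset X$ be Ahlfors--David codimension-$\theta$ regular. We find, up to constants, the best modulus of continuity on the unit ball of a right inverse of the trace operator $B^{\theta/p}_{p,1}(X)\to L_p(E,\mathcal H_\theta\lfloor_E)$. It equals $t\log^\gamma(e/t)$. If $\mathcal H_\theta\lfloor_E$ has a nonatomic part, then $\gamma=\max\{1/2,1-1/p\}$ for $p>1$ and $\gamma=1$ for $p=1$. Otherwise $\gamma=1-1/p$, except that $\gamma=0$ for uniformly discrete $E$. In particular, a bounded linear extension operator exists if and only if $E$ is uniformly discrete, or $p=1$ and $\mathcal H_\theta\lfloor_E$ is purely atomic. No Poincar\'e inequality is assumed. We also show that the best modulus for Gagliardo's trace $W^1_1\to L_1$ is $t\log(e/t)$.
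\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent
A \emph{trace theorem} describes the restrictions to a subset of the functions in a given space, and it usually comes with an operator that extends the admissible data back to the ambient space. Away from the critical smoothness this operator is linear in the classical cases. At the critical smoothness linearity is lost, and one would like to know how stably the extension can still depend on the data. We answer this question for Besov spaces on \emph{metric measure spaces}. For analysis on such spaces we refer to \cite{HKST}.

The first example of the phenomenon is Gagliardo's theorem \cite{Gagl} that the trace operator maps $W^1_1(\mathbb R^{m+1}_+)$ onto $L_1(\mathbb R^m)$. Peetre \cite{Peetre} proved that this operator has no bounded linear right inverse; see also \cite{KW}. Burenkov and Gol'dman \cite{BG,Gol} identified the trace-space of $B^{(n-m)/p}_{p,1}(\mathbb R^n)$ on $\mathbb R^m$ as $L_p(\mathbb R^m)$, and excluded linear extension operators for $m=n-1$. On a hyperplane the trace-space remains the same when the second index $1$ is replaced by any $q\in(0,1)$; see \cite{Johnsen}.

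Chikalov \cite{Ch1} recently carried the limiting trace theorem over to Ahlfors--David codimension-$\theta$ regular subsets $E$ of locally doubling spaces with a local $(1,p)$-Poincar\'e inequality. In \cite[Theorem~1.2]{Ch2}, the result closest to ours, he showed in the same setting that no bounded linear extension operator from $L_p(E,\mathcal H_\theta\lfloor_E)$ to $B^{\theta/p}_{p,1}(X)$ exists when $\mathcal H_\theta\lfloor_E$ has a nonatomic part. He also noted that such an operator does exist for finite $E$. Infinite purely atomic sets are not treated there.

Banach space theory gives some qualitative information on nonlinear extensions. A continuous one exists by the Bartle--Graves theorem \cite{BaGr}, as was pointed out for traces of $BV$ functions in \cite[Section~4.2]{MSS}. By a theorem of Godefroy and Kalton \cite{GK}, a quotient map onto a separable space that has a Lipschitz right inverse also has a linear one. Hence the negative results above exclude Lipschitz extensions, although they give no rate. Right inverses that are uniformly continuous on balls were studied by Kalton \cite{K04,K12}, who constructed them for many locally split quotient maps. \emph{Our purpose} is to determine the exact order of the best modulus of continuity, for every regular set and every $p$.

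\subsection{Main results}
Let $X=(X,d,\mu)$ be a metric measure space with a uniformly locally doubling measure; the definitions are in Section~2. Let $p\in[1,\infty)$ and $\theta\in(0,p)$, and let $E\subset X$ be a nonempty Ahlfors--David codimension-$\theta$ regular set. We write
\[
\nu:=\mathcal H_\theta\lfloor_E,\qquad L_p(E):=L_p(E,\nu).
\]
The trace operator $\Tr:B^{\theta/p}_{p,1}(X)\to L_p(E)$ is bounded. A map $F$ from a subset $\mathcal B\subset L_p(E)$ to the Besov space is a \emph{right inverse of $\Tr$ on $\mathcal B$} if $\Tr F\phi=\phi$ for all $\phi\in\mathcal B$. If $\mathcal B=L_p(E)$, we call $F$ an \emph{extension operator}. The \emph{modulus of continuity} of $F$ is
\[
\omega_F(t):=\sup\{\|F\phi-F\psi\|:\ \phi,\psi\in\mathcal B,\ \|\phi-\psi\|\le t\}.
\]

\begin{Problem}
Let $X$, $E$, $p$, and $\theta$ be as above.
\begin{enumerate}
\item How fast can $\omega_F(t)$ decay as $t\to0$, if $F$ is a right inverse of $\Tr$ on a ball?
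\item For exactly which $E$ is there a bounded linear extension operator?
\end{enumerate}
\end{Problem}

We call $E$ \emph{uniformly discrete} if the distances between its distinct points are bounded away from zero. The measure $\nu$ is \emph{purely atomic} if it is concentrated on a countable set. This fails precisely when $\nu$ is nonatomic on some set of finite positive measure, which is the hypothesis of \cite{Ch2}. Put
\begin{equation}\label{eq.gamma}
\gamma:=
\begin{cases}
0,&\text{if $E$ is uniformly discrete},\\
1-\frac1p,&\text{if $\nu$ is purely atomic and $E$ is not uniformly discrete},\\
\max\{\frac12,1-\frac1p\},&\text{if $\nu$ is not purely atomic and $p>1$},\\
1,&\text{if $\nu$ is not purely atomic and $p=1$}.
\end{cases}
\end{equation}
Our \emph{main result} answers the first question.

\begin{Th}\label{Th.main}
Let $X$ be a metric measure space with a uniformly locally doubling measure. Let $p\in[1,\infty)$, $\theta\in(0,p)$, and let $E\subset X$ be a nonempty Ahlfors--David codimension-$\theta$ regular set. Define $\gamma$ by \eqref{eq.gamma}. There are constants $C,c>0$ with the following properties.
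\begin{enumerate}
\item There is a positively homogeneous extension operator $\Ext:L_p(E)\to B^{\theta/p}_{p,1}(X)$ such that
\begin{equation}\label{eq.upper}
\|\Ext\phi-\Ext\psi\|\le C\|\phi-\psi\|\log^\gamma\frac{e(\|\phi\|+\|\psi\|)}{\|\phi-\psi\|}
\qquad\text{for all }\phi\ne\psi.
\end{equation}
\item Every right inverse $F$ of $\Tr$ on a closed ball of radius $R>0$ in $L_p(E)$ satisfies
\begin{equation}\label{eq.lower}
\omega_F(t)\ge c\,t\log^\gamma\frac{eR}{t}\qquad\text{for all }t\in(0,R].
\end{equation}
\end{enumerate}
\end{Th}

Taking $\psi=0$ in \eqref{eq.upper} shows that $\Ext$ is bounded. The second question has the following answer.

\begin{Ca}\label{Ca.linear}
Under the assumptions of Theorem~\ref{Th.main}, the following are equivalent:
\begin{enumerate}
\item there is a bounded linear extension operator $L_p(E)\to B^{\theta/p}_{p,1}(X)$;
\item $\Tr$ has a Lipschitz right inverse on some ball;
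\item $E$ is uniformly discrete, or $p=1$ and $\nu$ is purely atomic.
\end{enumerate}
\end{Ca}

This contains the main theorem of \cite{Ch2} and removes the Poincar\'e inequality from it. It also shows that a nonatomic part is not needed when $p>1$. For example, take $X=\mathbb R$, $\theta=1<p$, and $E=\bigcup_{k\ge1}\{k,k+2^{-k}\}$. Then $E$ is regular and the trace-space is $\ell_p$, but no bounded linear extension operator exists.

The method has two further consequences. For $q<1$ the trace operator still maps $B^{\theta/p}_{p,q}(X)$ onto $L_p(E)$ (see Lemma~\ref{Lm.split}), but now even uniform continuity is lost.

\begin{Th}\label{Th.q}
Under the assumptions of Theorem~\ref{Th.main}, let $q\in(0,1)$. If $E$ is uniformly discrete, there is a bounded linear extension operator $L_p(E)\to B^{\theta/p}_{p,q}(X)$. Otherwise $\Tr:B^{\theta/p}_{p,q}(X)\to L_p(E)$ has no uniformly continuous right inverse on any ball.
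\end{Th}

We also obtain the sharp quantitative form of Peetre's theorem.

\begin{Th}\label{Th.gagl}
For every $m\ge1$, both assertions of Theorem~\ref{Th.main} hold with $\gamma=1$ for the operator $\Tr:W^1_1(\mathbb R^{m+1}_+)\to L_1(\mathbb R^m)$.
\end{Th}

Let us describe the proofs and the origin of the tools. For the upper estimate we cut $\phi$ into pieces of norm $O(2^{-k})$ by martingale approximation, and extend the $k$th piece by a linear operator chosen at random according to a law that depends on $\phi$. Gluing local linear liftings by a partition of unity is the approach of Kalton \cite{K12}, and we claim no novelty for uniform continuity as such. The new point is a choice of laws for which the first $K$ pieces together lose only the factor $K^\gamma$ (Lemma~\ref{Lm.key}).

For the lower estimate we expand the trace in an absolutely convergent series over scales. Such an expansion, and the fact that its terms have finite rank on bounded sets, were used in \cite[Section~4]{Ch2}, which builds on \cite{Soto}. We then stabilize by Ramsey's theorem, in the spirit of \cite{K07,KR}. This leaves $K$ nonnegative functions on a finite grid, and an averaging argument shows that they cannot all vary slowly. For $p=1$ we also smooth by averaging over translations, a standard device in nonlinear functional analysis (see \cite{BL}).

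\subsection{Plan of the paper}
\begin{itemize}
\item Section~2 contains the definitions and the two properties of the trace operator on which the proofs rest.
\item Section~3 gives the construction of the extension operator.
\item Section~4 gives the lower estimate and completes the proofs of Theorem~\ref{Th.main}, Corollary~\ref{Ca.linear}, and Theorem~\ref{Th.q}.
\item Section~5 treats Gagliardo's trace.
\end{itemize}

\section{Preliminaries}
All spaces are real. The notation $A\lesssim B$ means that $A\le CB$ with a constant depending only on the fixed data, such as $X$, $E$, $p$, $q$, and $\theta$. A two-sided estimate is written $A\approx B$. We put $\mathbb N_0:=\mathbb N\cup\{0\}$ and denote by $p'$ the exponent conjugate to $p$.

\subsection{Geometric analysis background}
A \emph{metric measure space} $(X,d,\mu)$ is a complete separable metric space with a Borel regular measure that is positive and finite on every open ball $B_r(x)$. We write $cB_r(x):=B_{cr}(x)$ and $f_B:=\fint_Bf\,d\mu$. Throughout, $\mu$ is \emph{uniformly locally doubling}: for each $R>0$ the ratio $\mu(B_{2r}(x))/\mu(B_r(x))$ is bounded over $x\in X$ and $r\in(0,R]$.

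The \emph{codimension-$\theta$ Hausdorff measure} of $G\subset X$ is
\[
\mathcal H_\theta(G):=\lim_{\delta\to0}\ \inf\Big\{\sum_ir_i^{-\theta}\mu(B_{r_i}(x_i)):\ G\subset\bigcup_iB_{r_i}(x_i),\ 0<r_i<\delta\Big\}.
\]

\begin{Def}
A closed set $E\subset X$ is Ahlfors--David codimension-$\theta$ regular if
$\mathcal H_\theta(E\cap B_r(x))\approx r^{-\theta}\mu(B_r(x))$ for $x\in E$ and $r\in(0,1]$.
\end{Def}

We fix $X$, $E$, $p$, $\theta$ as in Theorem~\ref{Th.main} and put $s:=\theta/p\in(0,1)$.

For $n\in\mathbb N_0$ let $r_n:=2^{-n-3}$, let $\{\xi_v\}_{v\in V_n}$ be a maximal $r_n/2$-separated subset of $X$, and put $B(v):=B_{r_n}(\xi_v)$. The following consequences of local doubling are standard (see \cite[Chapter~4]{HKST} or \cite[Sections~2.2 and~4]{Ch2}). The balls $2B(v)$, $v\in V_n$, have overlap bounded independently of $n$, and a bounded set meets only finitely many of them. There are functions $\eta_v\ge0$ vanishing outside $B(v)$ such that
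\[
\sum_{v\in V_n}\eta_v=1,\qquad \operatorname{Lip}\eta_v\lesssim2^n\quad(v\in V_n).
\]
For $v\in V_n$ we have
\begin{equation}\label{eq.nu_mu}
\nu(2B(v))\lesssim2^{n\theta}\mu(B(v)),\qquad\text{with }\approx\text{ if }B(v)\cap E\ne\emptyset.
\end{equation}
Indeed, if $z\in E\cap2B(v)$, then $2B(v)\subset B_{4r_n}(z)\subset6B(v)$. If $z\in E\cap B(v)$, then also $B_{r_n}(z)\subset2B(v)$ and $B(v)\subset B_{2r_n}(z)$. In particular, $\nu$ is finite on bounded sets. By regularity, its support is $E$.

To a function $g=\sum_{v\in V_n}c_v\eta_v$ we attach the majorant $g^*:=\sum_{v\in V_n}|c_v|\chi_{2B(v)}$. Then $|g|\le g^*$ and
\begin{equation}\label{eq.lip}
|g(x)-g(y)|\lesssim2^nd(x,y)g^*(x)\qquad\text{if }d(x,y)<r_n,
\end{equation}
because $\eta_v(x)\ne\eta_v(y)$ forces $x\in2B(v)$. Bounded overlap and \eqref{eq.nu_mu} give
\begin{equation}\label{eq.gstar}
2^{n\theta}\|g^*\|^p_{L_p(X)}+\|g^*\|^p_{L_p(E)}\lesssim2^{n\theta}\sum_{v\in V_n}|c_v|^p\mu(B(v)).
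\end{equation}

\subsection{Besov spaces and the trace operator}
For $f\in L_1^{\operatorname{loc}}(X)$ and $t>0$ let $\overline\Delta_tf(x):=\fint_{B_t(x)}|f-f_{B_t(x)}|\,d\mu$.

\begin{Def}
For $q\in(0,1]$, the space $B^s_{p,q}(X)$ is defined by the finiteness of
\[
\|f\|_{B^s_{p,q}(X)}:=\|f\|_{L_p(X)}+\|f\|_{b^s_{p,q}(X)},\qquad
\|f\|^q_{b^s_{p,q}(X)}:=\int_0^1\big(t^{-s}\|\overline\Delta_tf\|_{L_p(X)}\big)^q\frac{dt}t.
\]
A function $\phi$ on $E$ is the trace of $f$, written $\phi=\Tr f$, if
\begin{equation}\label{eq.trace}
\lim_{r\to0}\fint_{B_r(x)}|f(y)-\phi(x)|\,d\mu(y)=0\qquad\text{for $\nu$-a.e. }x\in E.
\end{equation}
\end{Def}

By Jensen's inequality, Fubini's theorem, and doubling,
\begin{equation}\label{eq.osc}
\|\overline\Delta_tf\|_{L_p(X)}\lesssim\|f\|_{L_p(X)},\qquad 0<t\le1.
\end{equation}
Doubling also gives $\overline\Delta_tf\lesssim\overline\Delta_{t'}f$ for $t\le t'\le2t\le1$. Hence $\sup_{t\le1}t^{-s}\|\overline\Delta_tf\|_{L_p(X)}\lesssim\|f\|_{B^s_{p,q}(X)}$, and so $B^s_{p,q}(X)$ embeds continuously in $B^s_{p,1}(X)$. The functional $\|f\|^q_{L_p(X)}+\|f\|^q_{b^s_{p,q}(X)}$ is subadditive, and $B^s_{p,q}(X)$ is complete by \eqref{eq.osc} and Fatou's lemma.

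We use the direct trace theorem, which requires no Poincar\'e inequality.

\begin{Th}[{\cite[Theorem~1.2]{Ch1}}]
Every $f\in B^s_{p,1}(X)$ has a trace, and the operator $\Tr:B^s_{p,1}(X)\to L_p(E)$ is bounded.
\end{Th}

The first property we need is an expansion of the trace over scales. Put
\[
S_nf:=\sum_{v\in V_n}f_{B(v)}\eta_v,\qquad D_0f:=S_0f|_E,\qquad D_nf:=(S_nf-S_{n-1}f)|_E\quad(n\ge1).
\]
By \eqref{eq.gstar}, Jensen's inequality, and bounded overlap,
\begin{equation}\label{eq.Sn}
\|(S_nf)^*\|_{L_p(E)}\lesssim2^{ns}\|f\|_{L_p(X)}.
\end{equation}

\begin{Lm}\label{Lm.expansion}
Let $q\in(0,1]$ and $f\in B^s_{p,q}(X)$. Then
\[
\sum_{n\ge0}\|D_nf\|^q_{L_p(E)}\lesssim\|f\|^q_{B^s_{p,q}(X)}\qquad\text{and}\qquad\Tr f=\sum_{n\ge0}D_nf\quad\text{in }L_p(E).
\]
\end{Lm}
\begin{proof}
The term $n=0$ is covered by \eqref{eq.Sn}. Let $n\ge1$, $t\in[2^{-n},2^{1-n}]$, $v\in V_n$, and $x,y\in B(v)$. If $w\in V_{n-1}\cup V_n$ and $x\in B(w)$, then $B(w)\subset B_t(y)\subset20B(w)$. Therefore $|f_{B(w)}-f_{B_t(y)}|\lesssim\overline\Delta_tf(y)$. Both $S_nf(x)$ and $S_{n-1}f(x)$ are convex combinations of such averages $f_{B(w)}$, so
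\[
|S_nf(x)-S_{n-1}f(x)|^p\lesssim\fint_{B(v)}(\overline\Delta_tf)^p\,d\mu,\qquad x\in B(v).
\]
Integrate over $B(v)$ with respect to $\nu$, use \eqref{eq.nu_mu}, and sum over $v$. This gives
\[
\|D_nf\|_{L_p(E)}\lesssim t^{-s}\|\overline\Delta_tf\|_{L_p(X)},\qquad t\in[2^{-n},2^{1-n}],
\]
and the first assertion follows. Thus the series converges in $L_p(E)$. Its partial sums $S_nf(x)$ tend to $\Tr f(x)$ wherever \eqref{eq.trace} holds, by doubling.
\end{proof}

The second property concerns linear liftings. Define
\[
U_n\phi:=\sum_{v\in V_n,\ B(v)\cap E\ne\emptyset}\Big(\fint_{2B(v)}\phi\,d\nu\Big)\eta_v,\qquad\phi\in L_p(E).
\]

\begin{Lm}\label{Lm.Un}
Let $q\in(0,1]$. The operators $U_n:L_p(E)\to B^s_{p,q}(X)$ are uniformly bounded, and $\Tr U_n\phi\to\phi$ in $L_p(E)$ for every $\phi$. If $E$ is uniformly discrete, then $\Tr U_n=\Id$ for all large $n$.
\end{Lm}
\begin{proof}
Let $g=U_n\phi$. By \eqref{eq.lip} and \eqref{eq.osc}, $\|\overline\Delta_tg\|_{L_p(X)}\lesssim\min\{1,2^nt\}\|g^*\|_{L_p(X)}$ for $t\le1$. Since $0<s<1$, we obtain from \eqref{eq.gstar} and \eqref{eq.nu_mu}
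\[
\|g\|^p_{B^s_{p,q}(X)}\lesssim2^{n\theta}\|g^*\|^p_{L_p(X)}\lesssim\sum_{v\in V_n}\int_{2B(v)}|\phi|^p\,d\nu\lesssim\|\phi\|^p_{L_p(E)}.
\]
The function $g$ is continuous, so $\Tr g=g|_E$. For $x\in E$, the value $g(x)$ is a convex combination of averages of $\phi$ over subsets of $E\cap B_{3r_n}(x)$. This proves the last assertion. It also proves the convergence for Lipschitz $\phi$ with bounded support, and such functions are dense in $L_p(E)$.
\end{proof}

\begin{Def}
A bounded linear operator $Q:Z\to Y$ is locally split if there is $C>0$ such that every bounded finite-rank operator $P:Y\to Y$ can be written as $P=Q\widetilde P$ with a linear operator $\widetilde P:Y\to Z$ satisfying $\|\widetilde P\|\le C\|P\|$.
\end{Def}

\begin{Lm}\label{Lm.split}
For $q\in(0,1]$, the operator $\Tr:B^s_{p,q}(X)\to L_p(E)$ is locally split. In particular, it is onto.
\end{Lm}
\begin{proof}
Put $R_0:=P$. If $R_j$ has finite rank, then Lemma~\ref{Lm.Un} provides $n_j$ such that the finite-rank operator $R_{j+1}:=(\Id-\Tr U_{n_j})R_j$ satisfies $\|R_{j+1}\|\le\frac12\|R_j\|$. The series $\widetilde P:=\sum_{j\ge0}U_{n_j}R_j$ converges, $\|\widetilde P\|\lesssim\|P\|$, and $\Tr\widetilde P=\sum_j(R_j-R_{j+1})=P$.
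\end{proof}

\section{The main result: the upper estimate}
The construction uses only Lemma~\ref{Lm.split}, so we carry it out for a general operator.

\begin{Th}\label{Th.upper}
Let $\nu$ be a $\sigma$-finite Borel measure on a separable metric space, let $p\in[1,\infty)$, and let $Q$ be a bounded linear operator from a Banach space $Z$ onto $L_p(\nu)$. If $p>1$, assume that $Q$ is locally split. Let $\gamma=1-1/p$ if $\nu$ is purely atomic, and let $\gamma$ be given by the last two lines of \eqref{eq.gamma} otherwise. Then $Q$ has a positively homogeneous right inverse satisfying \eqref{eq.upper}. If $p=1$ and $\nu$ is purely atomic, it can be chosen linear.
\end{Th}

The finite-dimensional case is trivial. If $p=1$ and $\nu$ is purely atomic, we identify $L_1(\nu)$ with $\ell_1$. The open mapping theorem gives a bounded sequence of preimages of the unit vectors, and hence a bounded linear right inverse. We exclude these two cases for the rest of the section.

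\subsection{Tail functionals}
If $\nu$ is purely atomic, we identify $L_p(\nu)$ with $\ell_p$ and let $P_n$, $n\ge1$, be the projection onto the first $n$ coordinates. Otherwise, after an isometric change of density, we may assume that $\nu$ is a probability measure. In this case $P_n$, $n\ge1$, are the conditional expectations with respect to an increasing sequence of finite algebras that generates the Borel sets. In both cases put $P_0:=0$, $P_\infty:=\Id$, and $d_n:=P_n-P_{n-1}$. For finite $n$ the $P_n$ are contractive finite-rank projections, they converge strongly to $\Id$, and $P_nP_m=P_{\min\{n,m\}}$.

There are linear operators $\widetilde P_n:L_p(\nu)\to Z$, $n\in\mathbb N_0$, with
\begin{equation}\label{eq.lifts}
Q\widetilde P_n=P_n,\qquad\sup_n\|\widetilde P_n\|<\infty.
\end{equation}
For $p>1$ this is our assumption. For $p=1$ the range of $P_n$ is isometric to a finite-dimensional $\ell_1$-space, and we lift its unit vectors by the open mapping theorem.

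We recall two inequalities of Burkholder, valid for every filtration. The first is the square function inequality \cite{Bu66}
\begin{equation}\label{eq.square}
\|\phi\|_p\approx\Big\|\Big(\sum_{n\ge1}|d_n\phi|^2\Big)^{1/2}\Big\|_p,\qquad1<p<\infty,
\end{equation}
with constants depending only on $p$. It is trivially true for coordinate projections as well. The second is the bound for martingale transforms \cite{Bu84}
\begin{equation}\label{eq.transform}
\Big\|\sum_{n=1}^N\varepsilon_nd_n\phi\Big\|_\lambda\le(\lambda-1)\|\phi\|_\lambda,\qquad2\le\lambda<\infty,\quad\varepsilon_n=\pm1.
\end{equation}

For any indices $0\le m_0\le m_1\le\dots\le m_K\le\infty$ we have
\begin{equation}\label{eq.blocks}
\sum_{k=1}^K\|(P_{m_k}-P_{m_{k-1}})\phi\|_p\lesssim K^\gamma\|\phi\|_p.
\end{equation}
This is obvious if $p=1$, since then $\gamma=1$. In the atomic case it is H\"older's inequality. In the remaining case let $r=\max\{p,2\}$, so that $\gamma=1-1/r$. Combine H\"older's inequality, the elementary bound $(\sum_k\|g_k\|_p^r)^{1/r}\le\|(\sum_k|g_k|^2)^{1/2}\|_p$, and \eqref{eq.square} for the subfiltration with indices $m_k$.

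We now define functionals $T_n$, $n\in\mathbb N_0$, that measure $\phi-P_n\phi$. For $p>1$ put
\[
T_n(\phi):=\int\Big(\sum_{j>n}|d_j\phi|^2\Big)^{p/2}d\nu.
\]
For $p=1$ we use the classical embedding of $L_1$ into a Hilbert space by level sets. Let $\phi^u:=\chi_{\{\phi>u\}}$ for $u\ge0$ and $\phi^u:=-\chi_{\{\phi\le u\}}$ for $u<0$. Then
\begin{equation}\label{eq.layer}
\int_{\mathbb R}\phi^u\,du=\phi,\qquad\int_{\mathbb R}|\phi^u-\psi^u|^\lambda\,du=|\phi-\psi|\quad\text{for every }\lambda>0.
\end{equation}
We put
\[
T_n(\phi):=\int_{\mathbb R}\|(\Id-P_n)\phi^u\|_2^2\,du.
\]
In both cases $T_n(\phi)$ is nonincreasing in $n$.

\begin{Lm}\label{Lm.T}
Uniformly in $n\in\mathbb N_0$,
\[
T_n(\phi)\approx\|\phi-P_n\phi\|_p^p,\qquad|T_n(\phi)^{1/p}-T_n(\psi)^{1/p}|\lesssim\|\phi-\psi\|_p.
\]
\end{Lm}
\begin{proof}
For $p>1$ this follows from \eqref{eq.square}, since $T_n^{1/p}$ is a seminorm. Let $p=1$. As $\Id-P_n$ is an orthogonal projection in $L_2(\nu)$,
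\[
T_n(\phi)-T_n(\psi)=\int_{\mathbb R}\big\langle(\Id-P_n)(\phi^u+\psi^u),\phi^u-\psi^u\big\rangle\,du.
\]
The first entry of the scalar product is pointwise at most $2$ in absolute value. Hence $|T_n(\phi)-T_n(\psi)|\le2\|\phi-\psi\|_1$ by \eqref{eq.layer}. Since $T_n(P_n\phi)=0$, it follows that $T_n(\phi)\le2\|\phi-P_n\phi\|_1$. For an indicator function $\chi$ and $n\ge1$,
\[
\|\chi-P_n\chi\|_1=2\int P_n\chi\,(1-P_n\chi)\,d\nu=2\|\chi-P_n\chi\|_2^2.
\]
Together with \eqref{eq.layer} this gives $\|\phi-P_n\phi\|_1\le2T_n(\phi)$. Finally, $T_0(\phi)=\|\phi\|_1$.
\end{proof}

\subsection{Random levels}
Fix $\varrho\in(0,1]$ such that $T_0\le1$ on the ball $\mathcal B:=\{\phi:\|\phi\|_p\le\varrho\}$. For $k\in\mathbb N_0$ let $J_k:=[2^{-kp},2^{-(k-1)p}]$. Given $\phi\in\mathcal B$, let $\pi_k^\phi$ be the law of the integer
\[
\min\{n\in\mathbb N_0:T_n(\phi)\le y\},\qquad\text{where $y$ is uniformly distributed on }J_k.
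\]
This is a finitely supported probability measure on $\mathbb N_0$, and $\pi_0^\phi$ is the unit mass at $0$. Let $c_k:[0,\infty]\to J_k$ be the nearest-point projection, and set $T_{-1}:=\infty$. Then
\begin{equation}\label{eq.pi}
\pi_k^\phi(n)=\frac{c_k(T_{n-1}(\phi))-c_k(T_n(\phi))}{|J_k|}.
\end{equation}
The definition and Lemma~\ref{Lm.T} imply that
\begin{gather}
\pi_k^\phi(n)>0\quad\Longrightarrow\quad\|\phi-P_n\phi\|_p\lesssim2^{-k},\label{eq.approx}\\
k<k',\quad\pi_k^\phi(n)>0,\quad\pi_{k'}^\phi(n')>0\quad\Longrightarrow\quad n\le n'.\label{eq.order}
\end{gather}

\begin{Lm}\label{Lm.key}
Let $K\in\mathbb N$, and let $\phi,\psi\in\mathcal B$ satisfy $\|\phi-\psi\|_p\le2^{-K}$. Put $\beta_k:=2^{-k}\|\pi_k^\phi-\pi_k^\psi\|_{\ell_1}$. Then
\[
\sum_{k=1}^K\beta_k\lesssim K^\gamma2^{-K}.
\]
\end{Lm}
\begin{proof}
Put $\zeta_n:=T_n(\phi)-T_n(\psi)$ for $n\ge0$. For $1\le k\le K$ let
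\[
m_k:=\min\big\{n\ge0:\min\{T_n(\phi),T_n(\psi)\}\le2^{-(k-1)p}\big\},\qquad\sigma_k:=\sup_{n\ge m_k}|\zeta_n|.
\]
Let $\mathcal N_k$ be the set of $n\ge1$ for which all four numbers $T_{n-1}(\phi)$, $T_n(\phi)$, $T_{n-1}(\psi)$, $T_n(\psi)$ lie in $J_k$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq.step1}
\beta_k\lesssim2^{k(p-1)}\Big(\sigma_k+\sum_{n\in\mathcal N_k}|\zeta_{n-1}-\zeta_n|\Big).
\end{equation}
By \eqref{eq.pi}, $|J_k|\,\|\pi_k^\phi-\pi_k^\psi\|_{\ell_1}$ is the total variation of the sequence
\[
z_n:=c_k(T_n(\phi))-c_k(T_n(\psi)),\qquad n\ge-1.
\]
We have $z_n=0$ for $n<m_k$, so $|z_n|\le\sigma_k$ for all $n$. Both $T_n(\phi)$ and $T_n(\psi)$ are nonincreasing. Hence the index set splits into at most five intervals, on each of which each of the two sequences stays above, stays inside, or stays below $J_k$.

On an interval where both are inside, $z_n=\zeta_n$, and the variation is bounded by the sum in \eqref{eq.step1}. On any other interval one of the two terms of $z_n$ is constant. There $z_n$ is monotone, and its variation is at most $2\sigma_k$. Each jump between adjacent intervals is at most $2\sigma_k$ as well. Since $|J_k|\approx2^{-kp}$, the claim follows.

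\emph{Step 2: $p=1$.} Here $\sigma_k\lesssim2^{-K}$ by Lemma~\ref{Lm.T}, and each $n$ belongs to at most two of the sets $\mathcal N_k$. So it suffices to prove that $\sum_{n\ge1}|\zeta_{n-1}-\zeta_n|\lesssim K2^{-K}$. With suitable signs $\varepsilon_n$,
\[
\sum_{n=1}^N|\zeta_{n-1}-\zeta_n|=\int_{\mathbb R}\Big\langle\sum_{n=1}^N\varepsilon_nd_n(\phi^u+\psi^u),\phi^u-\psi^u\Big\rangle\,du.
\]
Apply H\"older's inequality for the measure $d\nu\,du$ with the exponent $\lambda=K+1$, and then \eqref{eq.transform} and \eqref{eq.layer}. The right-hand side is at most
\[
K\big(\|\phi\|_1^{1/\lambda}+\|\psi\|_1^{1/\lambda}\big)\|\phi-\psi\|_1^{1-1/\lambda}\le2K\,2^{-K}2^{K/(K+1)}\le4K2^{-K}.
\]

\emph{Step 3: an inequality in $\ell_2$.} From now on $p>1$ and $\kappa:=\min\{1,p-1\}$. For $a\in\ell_2$ let
\[
\tau_n(a):=\Big(\sum_{j>n}a_j^2\Big)^{1/2},\qquad\alpha_n(a):=\tau_{n-1}(a)^p-\tau_n(a)^p.
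\]
The function $\alpha_n$ is continuously differentiable on $\ell_2$ and depends only on the coordinates $j\ge n$. We claim that if $m\le m'$ and $w\in\ell_2$ is supported in $\{j>m'\}$, then
\begin{equation}\label{eq.grad}
\sum_{n>m}|\langle\nabla\alpha_n(a),w\rangle|\lesssim\tau_m(a)^{p-1-\kappa}\tau_{m'}(a)^\kappa\|w\|_{\ell_2}.
\end{equation}
Let $j>m'$. If $a_j=0$, then $\partial_j\alpha_n(a)=0$ for all $n$. Otherwise $\partial_j\alpha_n(a)$ equals $pa_j(\tau_{n-1}^{p-2}-\tau_n^{p-2})$ for $n<j$, equals $pa_j\tau_{j-1}^{p-2}$ for $n=j$, and vanishes for $n>j$. Since $\tau_n$ is monotone in $n$, the sum telescopes:
\[
\sum_{n>m}|\partial_j\alpha_n(a)|\le2p|a_j|\max\{\tau_m^{p-2},\tau_{j-1}^{p-2}\}.
\]
If $p\ge2$, the maximum is $\tau_m^{p-2}$, and \eqref{eq.grad} follows from the Cauchy--Schwarz inequality. If $p<2$, the maximum is $\tau_{j-1}^{p-2}$, and we use the Cauchy--Schwarz inequality together with
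\[
\sum_{j>m',\,a_j\ne0}a_j^2\tau_{j-1}^{2p-4}\le\sum_{j>m'}\int_{\tau_j^2}^{\tau_{j-1}^2}y^{p-2}\,dy=\frac{\tau_{m'}^{2(p-1)}}{p-1}.
\]

\emph{Step 4: $p>1$.} Since $\zeta_n\to0$ and $\mathcal N_k\subset\{n>m_k\}$, \eqref{eq.step1} gives
\[
\beta_k\lesssim2^{k(p-1)}\sum_{n>m_k}|\zeta_{n-1}-\zeta_n|.
\]
Put $m_{K+1}:=\infty$. The sequences $a=(d_j\phi)_j$ and $b=(d_j\psi)_j$ lie in $\ell_2$ almost everywhere, and $\zeta_{n-1}-\zeta_n=\int(\alpha_n(a)-\alpha_n(b))\,d\nu$. For $1\le i\le K$ let $w_i$ be the restriction of $a-b$ to $\{m_i<j\le m_{i+1}\}$, and let $g_i:=\tau_{m_i}(a)+\tau_{m_i}(b)$. The definition of $m_i$, Lemma~\ref{Lm.T}, and the bound $\|\phi-\psi\|_p\le2^{-i}$ give $\|g_i\|_p\lesssim2^{-i}$. By \eqref{eq.square},
\[
\big\|\,\|w_i\|_{\ell_2}\big\|_p\approx\delta_i:=\|(P_{m_{i+1}}-P_{m_i})(\phi-\psi)\|_p.
\]
On the segment from $b$ to $a$ we have $\tau_{m_i}\le g_i$. Integrating \eqref{eq.grad} along it, we get
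\[
\sum_{n>m_k}|\alpha_n(a)-\alpha_n(b)|\lesssim\sum_{i=k}^Kg_k^{p-1-\kappa}g_i^\kappa\|w_i\|_{\ell_2}.
\]
Now integrate with respect to $\nu$ and use H\"older's inequality:
\[
\beta_k\lesssim2^{k(p-1)}\sum_{i=k}^K2^{-k(p-1-\kappa)}2^{-i\kappa}\delta_i=\sum_{i=k}^K2^{-(i-k)\kappa}\delta_i.
\]
Therefore $\sum_{k\le K}\beta_k\lesssim\sum_{i\le K}\delta_i\lesssim K^\gamma2^{-K}$ by \eqref{eq.blocks}.
\end{proof}

\subsection{The extension operator}
\begin{proof}[Proof of Theorem~\ref{Th.upper}]
For $\phi\in\mathcal B$ put $G_k\phi:=\sum_n\pi_k^\phi(n)P_n\phi$, $k\ge0$, and
\[
H_k\phi:=G_k\phi-G_{k-1}\phi,\qquad F_k\phi:=\sum_n\pi_{k+1}^\phi(n)\widetilde P_nH_k\phi,\qquad k\ge1.
\]
We have $G_0\phi=0$, and $\|\phi-G_k\phi\|_p\lesssim2^{-k}$ by \eqref{eq.approx}. Thus $\sum_kH_k\phi=\phi$ and $\|F_k\phi\|\lesssim\|H_k\phi\|_p\lesssim2^{-k}$. By \eqref{eq.order}, $P_nH_k\phi=H_k\phi$ whenever $\pi_{k+1}^\phi(n)>0$. So \eqref{eq.lifts} gives $QF_k\phi=H_k\phi$. Hence $F:=\sum_{k\ge1}F_k$ is a bounded right inverse of $Q$ on $\mathcal B$.

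Let $\phi$, $\psi$, $K$, $\beta_k$ be as in Lemma~\ref{Lm.key}, and note that $\beta_0=0$. For $0\le k\le K$ write
\[
G_k\phi-G_k\psi=\sum_n\pi_k^\phi(n)P_n(\phi-\psi)+\sum_n\big(\pi_k^\phi(n)-\pi_k^\psi(n)\big)(P_n\psi-\psi).
\]
On the union of the supports of $\pi_k^\phi$ and $\pi_k^\psi$ we have $\|P_n\psi-\psi\|_p\lesssim2^{-k}$, by \eqref{eq.approx} and $\|\phi-\psi\|_p\le2^{-k}$. So the second sum has norm $\lesssim\beta_k$. Let $\mathbf n_0,\dots,\mathbf n_K$ be independent random integers with laws $\pi_0^\phi,\dots,\pi_K^\phi$. For $1\le k<K$ we obtain
\[
\begin{split}
\|F_k\phi-F_k\psi\|&\lesssim\beta_{k+1}+\|H_k\phi-H_k\psi\|_p\\
&\lesssim\beta_{k-1}+\beta_k+\beta_{k+1}+\mathbb E\|(P_{\mathbf n_k}-P_{\mathbf n_{k-1}})(\phi-\psi)\|_p.
\end{split}
\]
By \eqref{eq.order}, $\mathbf n_0\le\dots\le\mathbf n_K$ almost surely, so \eqref{eq.blocks} applies under the expectation. The terms with $k\ge K$ contribute $\lesssim2^{-K}$. With Lemma~\ref{Lm.key} this gives $\omega_F(2^{-K})\lesssim K^\gamma2^{-K}$. Since $F$ is bounded,
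\[
\omega_F(t)\lesssim t\log^\gamma(e+1/t)\qquad\text{for all }t>0.
\]

Finally, put $\Ext0:=0$ and $\Ext\phi:=\varrho^{-1}\|\phi\|F(\varrho\phi/\|\phi\|)$. This is a positively homogeneous right inverse of $Q$, and \eqref{eq.upper} holds if $\psi=0$. Let $\|\phi\|\ge\|\psi\|>0$ and $t=\|\phi-\psi\|>0$. The distance between $\phi/\|\phi\|$ and $\psi/\|\psi\|$ is at most $2t/\|\phi\|$. Hence
\[
\|\Ext\phi-\Ext\psi\|\lesssim t+\|\phi\|\,\omega_F(2t/\|\phi\|)\lesssim t\log^\gamma(e+\|\phi\|/t).
\]
This implies \eqref{eq.upper}, because $t\le\|\phi\|+\|\psi\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.main}(1)]
If $E$ is uniformly discrete, take $\Ext=U_n$ with $n$ large and use Lemma~\ref{Lm.Un}. Otherwise combine Lemma~\ref{Lm.split} with Theorem~\ref{Th.upper}.
\end{proof}

\section{The main result: the lower estimate}
In Sections~4.1 and~4.2, $Y$ is a nonzero Banach space, $Z$ is a quasi-normed space, and $Q,D_n:Z\to Y$ are linear operators such that
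\begin{equation}\label{eq.abstract}
Qf=\sum_{n\ge0}D_nf,\qquad\sum_{n\ge0}\|D_nf\|\le C_D\|f\|,\qquad f\in Z.
\end{equation}
By Lemma~\ref{Lm.expansion}, the trace operator on $B^s_{p,q}(X)$, $q\le1$, has this form.

If $F$ is a right inverse of $Q$ on the closed ball with center $\phi_0$ and radius $R$, then $\phi\mapsto R^{-1}(F(\phi_0+R\phi)-F\phi_0)$ is a right inverse on the closed unit ball, with modulus $R^{-1}\omega_F(Rt)$. A map on a ball whose modulus is finite at one $t>0$ is bounded. So for all our lower estimates it suffices to consider a \emph{bounded right inverse $F$ on the closed unit ball}. We fix such an $F$ and write $\omega:=\omega_F$. Since $\|Q\|\le C_D$,
\begin{equation}\label{eq.trivial}
\omega(t)\ge t/C_D,\qquad0<t\le1.
\end{equation}

\begin{Def}
A sequence $(e_i^*)_{i\ge1}$ in the unit ball of $Y^*$ is oscillating if $\|e_i^*\circ D_n\|\to0$ as $i\to\infty$, for every fixed $n$.
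\end{Def}

\subsection{Reduction to a finite problem}
Let $[\mathbb N]^K$ be the set of strictly increasing $K$-tuples $\mathbf i=(i_1,\dots,i_K)$ of positive integers. A map on $[\mathbb N]^K$ \emph{ignores the $j$th entry} if it takes equal values on any two tuples that differ only in that entry.

\begin{Lm}\label{Lm.ramsey}
Let $(e_i^*)$ be oscillating, $K\in\mathbb N$, and $\varepsilon>0$. Let $\{\Phi_a\}_{a\in\Gamma}$ be a finite family of maps from $[\mathbb N]^K$ to the closed unit ball of $Y$. Then there are $\mathbf i\in[\mathbb N]^K$ and disjoint sets $I_1,\dots,I_K\subset\mathbb N_0$ such that
\[
\phi_a:=\Phi_a(\mathbf i),\qquad m_j(a):=\sum_{n\in I_j}\|D_nF\phi_a\|
\]
have the following properties for all $a,b\in\Gamma$:
\begin{enumerate}
\item[(A)] $\sum_{j=1}^K|m_j(a)-m_j(b)|\le C_D\,\omega(\|\phi_a-\phi_b\|)$;
\item[(B)] $m_j(a)\le\varepsilon$ if $\Phi_a$ ignores the $j$th entry;
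\item[(C)] if $1\le k\le K$ and $y^*=\sum_{j=k}^K\lambda_je^*_{i_j}$ with $|\lambda_j|\le1$, then
\[
|y^*(\phi_a)|\le\|y^*\|\sum_{j=k}^Km_j(a)+\varepsilon.
\]
\end{enumerate}
\end{Lm}
\begin{proof}
For $N\in\mathbb N\cup\{\infty\}$ put $\Sigma_a(\mathbf i,N):=\sum_{n\le N}\|D_nF\Phi_a(\mathbf i)\|$. These numbers are uniformly bounded. A $(K+1)$-element subset of $\mathbb N$ can be split into a tuple $\mathbf i$ and a number $N$ in $K+1$ ways. Color the subset by the values $\Sigma_a(\mathbf i,N)$ for all these splittings and all $a\in\Gamma$, rounded down to multiples of $\varepsilon/4$. There are finitely many colors. Ramsey's theorem gives an infinite set $\mathbb M\subset\mathbb N$ and numbers $\sigma_j(a)$, $0\le j\le K$, such that
\begin{equation}\label{eq.stable}
|\Sigma_a(\mathbf i,N)-\sigma_j(a)|\le\varepsilon/4
\end{equation}
whenever $i_1,\dots,i_K,N$ are distinct elements of $\mathbb M$ and exactly $j$ entries of $\mathbf i$ are less than $N$. Letting $N\to\infty$ in $\mathbb M$, we see that \eqref{eq.stable} also holds for $N=\infty$ and $j=K$.

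Suppose that $\Phi_a$ ignores the $j$th entry. Choose elements
\[
i_1<\dots<i_j<N<i_j'<i_{j+1}<\dots<i_K
\]
of $\mathbb M$. Replacing $i_j$ by $i_j'$ does not change $\Sigma_a(\mathbf i,N)$. Hence
\begin{equation}\label{eq.idle}
|\sigma_j(a)-\sigma_{j-1}(a)|\le\varepsilon/2.
\end{equation}

Now choose $N_0<i_1<N_1<i_2<\dots<N_{K-1}<i_K$ in $\mathbb M$ successively, taking each $i_j$ so large that
\begin{equation}\label{eq.far}
\sup_{\|\phi\|\le1}\|F\phi\|\sum_{n\le N_{j-1}}\|e^*_{i_j}\circ D_n\|\le\frac\varepsilon K.
\end{equation}
Put $N_K:=\infty$ and $I_j:=\{n\in\mathbb N_0:N_{j-1}<n\le N_j\}$. Property (A) follows from \eqref{eq.abstract} applied to $F\phi_a-F\phi_b$. Since $m_j(a)=\Sigma_a(\mathbf i,N_j)-\Sigma_a(\mathbf i,N_{j-1})$, property (B) follows from \eqref{eq.stable} and \eqref{eq.idle}. For (C), apply $y^*$ to $\phi_a=\sum_nD_nF\phi_a$. The terms with $n\le N_{k-1}$ contribute at most $\varepsilon$ by \eqref{eq.far}, and the others contribute at most $\|y^*\|\sum_{j\ge k}m_j(a)$.
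\end{proof}

We shall apply this lemma on a grid whose sides decrease geometrically. Given integers $K\ge1$ and $\Lambda\ge2$, put
\[
L_k:=2^{K-k}\Lambda,\qquad\mathcal L:=\prod_{k=1}^K\{0,1,\dots,L_k-1\},
\]
and give $\mathcal L$ the uniform probability measure.

\begin{Lm}\label{Lm.grid}
Let $h,\beta>0$, and let $M_1,\dots,M_K:\mathcal L\to[0,\infty)$ satisfy, for all $k$ and all $l\in\mathcal L$,
\begin{equation}\label{eq.grid}
M_k(l)\le\beta\quad\text{if }l_k=0,\qquad\qquad hl_k\le\sum_{j=k}^KM_j(l)+\beta.
\end{equation}
Let $\overline M_j(i)$ be the mean of $M_j$ over $\{l:l_j=i\}$, and let
\[
\mathcal V_j:=\frac1{L_j}\sum_{i=0}^{L_j-2}|\overline M_j(i+1)-\overline M_j(i)|.
\]
Then $Kh\le8\sum_{j=1}^K\mathcal V_j+24\beta/\Lambda$.
\end{Lm}
\begin{proof}
Since $\overline M_j(0)\le\beta$, we have $\mathbb EM_j\le\beta+L_j\mathcal V_j$. Also $\mathbb El_k\ge L_k/4$. Average the second inequality in \eqref{eq.grid} and divide by $L_k$:
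\[
\frac h4\le\sum_{j=k}^K2^{k-j}\Big(\mathcal V_j+\frac\beta{L_j}\Big)+\frac\beta{L_k}.
\]
It remains to sum over $k$ and use $\sum_j1/L_j\le2/\Lambda$.
\end{proof}

\subsection{Two logarithmic obstructions}
\begin{Th}\label{Th.lr}
Let $r\in[1,\infty)$ and let $(e_i^*)$ be oscillating. Suppose that there are vectors $e_i\in Y$ with $e_i^*(e_j)=\delta_{ij}$ and $\|\sum_ia_ie_i\|\le C_0\|a\|_{\ell_r}$ for all finitely supported $a$. Then
\[
\omega(t)\ge c\,t\log^{1-1/r}(e/t),\qquad0<t\le1,
\]
where $c>0$ depends only on $C_0$ and $C_D$.
\end{Th}
\begin{proof}
By \eqref{eq.trivial} we may assume that $t\le1/2$. Let $K\ge1$ be the largest integer with $2^Kt\le1$. Put $h:=t/(C_0K^{1/r})$, $\Lambda:=2$, $\Gamma:=\mathcal L$, and
\[
\Phi_l(\mathbf i):=h\sum_{k=1}^Kl_ke_{i_k},\qquad l\in\mathcal L.
\]
Since $l_k<2^K$, these vectors have norm at most $2^Kt\le1$. If $l_j=0$, then $\Phi_l$ ignores the $j$th entry. Apply Lemma~\ref{Lm.ramsey} with an arbitrary $\varepsilon>0$. By (B), and by (C) with $y^*=e^*_{i_k}$, the functions $M_j:=m_j$ satisfy \eqref{eq.grid} with $\beta=\varepsilon$.

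Let $l$ be uniformly distributed on $\mathcal L$. Define $l'$ by adding an independent random sign to each coordinate of $l$, and leaving the coordinate unchanged if it would leave its range. The pairs $(l_k,l_k')$ are independent, and each $l_k'$ is again uniformly distributed. Conditioning on $(l_j,l_j')$ and using Jensen's inequality, we get
\[
\mathbb E|M_j(l')-M_j(l)|\ge\mathbb E|\overline M_j(l_j')-\overline M_j(l_j)|=\mathcal V_j.
\]
On the other hand, $\|\phi_l-\phi_{l'}\|\le C_0hK^{1/r}=t$. Thus $\sum_j\mathcal V_j\le C_D\omega(t)$ by (A). Lemma~\ref{Lm.grid} gives
\[
C_0^{-1}K^{1-1/r}t=Kh\le8C_D\omega(t)+12\varepsilon.
\]
Since $\varepsilon$ is arbitrary and $K\approx\log(e/t)$, the theorem follows.
\end{proof}

Let $\nu$ be a measure and $0<\nu(A)<\infty$. A \emph{Rademacher sequence on $A$} is a sequence of functions $\rho_i$ that vanish outside $A$ and are independent symmetric signs with respect to the normalized measure on $A$. One exists whenever $\nu$ is nonatomic on $A$. In $L_1$, linear combinations of the $\rho_i$ give only the exponent $1/2$ in Theorem~\ref{Th.lr}. To reach the exponent $1$ we use arbitrary functions of $\rho_{i_1},\dots,\rho_{i_K}$.

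\begin{Th}\label{Th.L1}
Let $Y=L_1(\nu)$, and let $(\rho_i)$ be a Rademacher sequence on $A$ such that the functionals $e_i^*(\phi):=\int\phi\rho_i\,d\nu$ are oscillating. Then
\[
\omega(t)\ge c\,t\log(e/t),\qquad0<t\le1,
\]
where $c>0$ depends only on $C_D$.
\end{Th}
\begin{proof}
\emph{Step 1.} By \eqref{eq.trivial} we may assume that $t\le1/8$. Let $K\ge1$ be the largest integer with $8^Kt\le1$. Put $\Omega:=\{-1,1\}^K$, $N:=2^K$, and $w:=C_D\omega(t)$. Let $\Gamma$ be the set of all functions $a:\Omega\to\{0,1,\dots,N^2\}$. Define
\[
\Phi_a(\mathbf i):=\frac{Nt}{\nu(A)}\,a(\rho_{i_1},\dots,\rho_{i_K})\quad\text{on }A,\qquad\Phi_a(\mathbf i):=0\quad\text{outside }A.
\]
Then $\|\Phi_a(\mathbf i)-\Phi_b(\mathbf i)\|_1=t\sum_{x\in\Omega}|a(x)-b(x)|$. In particular, $\|\Phi_a(\mathbf i)\|_1\le N^3t\le1$. Apply Lemma~\ref{Lm.ramsey} with an arbitrary $\varepsilon>0$. Passing from $a$ to $b$ by unit steps within $\Gamma$, we deduce from (A) that
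\begin{equation}\label{eq.l1lip}
\sum_{j=1}^K|m_j(a)-m_j(b)|\le w\sum_{x\in\Omega}|a(x)-b(x)|,\qquad a,b\in\Gamma.
\end{equation}

Take $\Lambda:=N$ in the definition of $\mathcal L$. For $l\in\mathcal L$ put
\[
a_l:=\sum_{k=1}^Kl_k\chi_{\{x\in\Omega:\,x_k=1\}}.
\]
Since $\sum_kL_k=N^2-N$, we have $0\le a_l\le N^2-N-1$. Hence all arguments of $m_j$ below belong to $\Gamma$. If $l_j=0$, then $\Phi_{a_l}$ ignores the $j$th entry. Moreover, $e^*_{i_k}(\phi_{a_l})=hl_k$ with $h:=Nt/2$.

\emph{Step 2.} Let $\Xi:=\{0,\dots,N-1\}^\Omega$ and $\Xi':=\{0,\dots,N\}^\Omega$. Their cardinalities satisfy $|\Xi'|/|\Xi|=(1+1/N)^N\le3$. Put
\[
M_j(l):=\frac1{|\Xi|}\sum_{\xi\in\Xi}m_j(a_l+\xi).
\]
By \eqref{eq.l1lip}, $\sum_j|M_j(l)-m_j(a_l)|\le N^2w$. So (B) and (C) imply \eqref{eq.grid} with $\beta:=N^2w+\varepsilon$.

To estimate $\mathcal V_j$, put
\[
\Theta_j(l):=\frac1{|\Xi|}\sum_{x\in\Omega}\sum_{\xi\in\Xi'}|m_j(a_l+\xi+\chi_{\{x\}})-m_j(a_l+\xi)|.
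\]
By \eqref{eq.l1lip}, $\sum_j\Theta_j(l)\le3Nw$ for every $l$. Suppose that $l'\in\mathcal L$ is obtained from $l$ by increasing $l_j$ by one. Then $a_{l'}$ is obtained from $a_l$ by adding the functions $\chi_{\{x\}}$ with $x_j=1$, one at a time in a fixed order. Let $G_x$ be the set of points added before $x$. The map $\xi\mapsto\xi+\chi_{G_x}$ is an injection of $\Xi$ into $\Xi'$. Hence telescoping gives
\[
|M_j(l')-M_j(l)|\le\Theta_j(l).
\]
It follows that $\mathcal V_j\le\mathbb E\Theta_j$, and so $\sum_j\mathcal V_j\le3Nw$.

Lemma~\ref{Lm.grid} now yields $KNt/2\le24Nw+24(N^2w+\varepsilon)/N$. As $\varepsilon$ is arbitrary, $Kt\le96C_D\omega(t)$. Since $K\approx\log(e/t)$, the theorem follows.
\end{proof}

\subsection{Application to regular sets}
We return to $Q=\Tr$, $Y=L_p(E)$, $Z=B^s_{p,q}(X)$ with $q\in(0,1]$, and the operators $D_n$ of Section~2.2. Functionals on $L_p(E)$ are identified with elements of $L_{p'}(E)$. If $\nu$ is not purely atomic, we remove its countably many atoms and intersect with a large ball. This gives a bounded Borel set $A\subset E$ with $0<\nu(A)<\infty$ on which $\nu$ is nonatomic.

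\begin{Lm}\label{Lm.systems}
\begin{enumerate}
\item Suppose that $\nu$ is not purely atomic, and let $(\rho_i)$ be a Rademacher sequence on the set $A$ above. Then the sequence $e_i^*:=\nu(A)^{-1/p'}\rho_i$ is oscillating.
\item Suppose that $E$ is not uniformly discrete. Then there are disjoint Borel sets $A_i\subset E$ and unit vectors $e_i\in L_p(E)$, $e_i^*\in L_{p'}(E)$ vanishing outside $A_i$, such that $e_i^*(e_i)=1$ and $(e_i^*)$ is oscillating.
\end{enumerate}
\end{Lm}
\begin{proof}
(1) By Bessel's inequality and density, $e_i^*(\phi)\to0$ for each $\phi\in L_p(A,\nu)$. Only finitely many balls $B(v)$ of a given level meet $A$. Hence the bounded operator $f\mapsto(D_nf)|_A$ has finite rank, and the convergence is uniform on the image of the unit ball.

(2) We first find pairwise disjoint bounded Borel sets $A_i^+,A_i^-\subset E$ of positive measure such that the sets $A_i:=A_i^+\cup A_i^-$ satisfy $\diam A_i\to0$.

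If $\nu$ is not purely atomic, split $A$ into infinitely many sets of positive measure. By separability the $i$th set has a subset of positive measure and diameter at most $1/i$, which we divide into two halves. If $\nu$ is purely atomic, its atoms are dense in $E$, so the set of atoms is not uniformly discrete. This remains true after deleting finitely many atoms, because adding one point to a uniformly discrete set keeps it uniformly discrete. We can therefore choose inductively disjoint pairs of distinct atoms at distance less than $1/i$, and let $A_i^\pm$ be the corresponding singletons.

Let $e_i^*$ be the multiple of $\chi_{A_i^+}/\nu(A_i^+)-\chi_{A_i^-}/\nu(A_i^-)$ with norm one in $L_{p'}(E)$. It is a simple function, so it attains its norm at a unit vector $e_i$ supported in $A_i$, also when $p=1$. Fix $n$ and points $z_i\in A_i$. As $e_i^*$ has integral zero, \eqref{eq.lip} and \eqref{eq.Sn} give, once $\diam A_i<r_n$,
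\[
|e_i^*(S_nf|_E)|\le\|S_nf-S_nf(z_i)\|_{L_p(A_i,\nu)}\lesssim2^{n(1+s)}\diam A_i\,\|f\|_{L_p(X)}.
\]
Hence $(e_i^*)$ is oscillating.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.main}(2)]
As explained at the beginning of this section, we may assume that $F$ is bounded and defined on the unit ball. If $E$ is uniformly discrete, \eqref{eq.trivial} is the required estimate.

If $E$ is not uniformly discrete, the vectors of Lemma~\ref{Lm.systems}(2) satisfy $\|\sum a_ie_i\|_p=\|a\|_{\ell_p}$. Theorem~\ref{Th.lr} with $r=p$ gives \eqref{eq.lower} with the exponent $1-1/p$.

Suppose that $\nu$ is not purely atomic. Then $E$ is uncountable, hence not uniformly discrete, and the preceding bound applies. In addition, the vectors $e_i:=\nu(A)^{-1/p}\rho_i$ are biorthogonal to the functionals of Lemma~\ref{Lm.systems}(1), and $\|\sum a_ie_i\|_p\lesssim\|a\|_{\ell_2}$ by Khintchine's inequality. Theorem~\ref{Th.lr} with $r=2$ gives the exponent $1/2$. If $p=1$, Theorem~\ref{Th.L1} gives the exponent $1$. This covers all cases of \eqref{eq.gamma}.
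\end{proof}

\begin{proof}[Proof of Corollary~\ref{Ca.linear}]
Clearly (1) implies (2). By Theorem~\ref{Th.main}(2), condition (2) forces $\gamma=0$, which is condition (3). Finally, (3) implies (1) by the last assertions of Lemma~\ref{Lm.Un} and Theorem~\ref{Th.upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th.q}]
The uniformly discrete case is contained in Lemma~\ref{Lm.Un}. Let $E$ not be uniformly discrete, and suppose that $F$ is a uniformly continuous right inverse on the closed unit ball, with values in $B^s_{p,q}(X)$. Then $F$ is bounded.

Take $e_i$ and $e_i^*$ from Lemma~\ref{Lm.systems}(2). Apply Lemma~\ref{Lm.ramsey} with
\[
\varepsilon:=\frac1{2K},\qquad\Gamma:=\{0,1\}^K,\qquad\Phi_a(\mathbf i):=K^{-1/p}\sum_{k=1}^Ka_ke_{i_k},
\]
and let $a=(1,\dots,1)$. The functional $y^*:=K^{-1/p'}\sum_ke^*_{i_k}$ has norm one and $y^*(\phi_a)=1$. Thus $\sum_jm_j(a)\ge1/2$ by (C). Replacing the $j$th coordinate of $a$ by zero and using (A) and (B), we get $m_j(a)\le\varepsilon+C_D\omega(K^{-1/p})$. By Lemma~\ref{Lm.expansion},
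\[
\sum_jm_j(a)^q\le\sum_n\|D_nF\phi_a\|^q\le C
\]
with $C$ independent of $K$. Therefore
\[
\frac12\le\sum_jm_j(a)\le C\Big(\frac1{2K}+C_D\omega(K^{-1/p})\Big)^{1-q}.
\]
The right-hand side tends to zero as $K\to\infty$, a contradiction.
\end{proof}

\section{Gagliardo's trace}
\begin{proof}[Proof of Theorem~\ref{Th.gagl}]
By \cite{Gagl}, the operator $\Tr:W^1_1(\mathbb R^{m+1}_+)\to L_1(\mathbb R^m)$ is bounded and onto. So the upper estimate is a case of Theorem~\ref{Th.upper}.

For the lower estimate we verify \eqref{eq.abstract}. Let $\mathcal D_n$ be the family of half-open dyadic cubes in $\mathbb R^m$ with side $2^{-n}$. For $I\in\mathcal D_n$ put $\widehat I:=I\times(2^{-n},2^{1-n})$. Define
\[
A_nf:=\sum_{I\in\mathcal D_n}f_{\widehat I}\,\chi_I,\qquad D_0:=A_0,\qquad D_n:=A_n-A_{n-1}\quad(n\ge1).
\]
Clearly $\|D_0f\|_{L_1(\mathbb R^m)}\le\|f\|_{L_1(\mathbb R^{m+1}_+)}$. If $I'\in\mathcal D_n$ lies in $I\in\mathcal D_{n-1}$, then $\widehat I$ and $\widehat{I'}$ lie in the box $I\times(2^{-n},2^{2-n})$. The Poincar\'e inequality on this box bounds $|I'|\,|f_{\widehat{I'}}-f_{\widehat I}|$ by a constant times the integral of $|\nabla f|$ over the box. Hence
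\[
\|D_nf\|_{L_1(\mathbb R^m)}\lesssim\int_{\mathbb R^m\times(2^{-n},2^{2-n})}|\nabla f|,\qquad n\ge1,
\]
and $\sum_n\|D_nf\|_{L_1(\mathbb R^m)}\lesssim\|f\|_{W^1_1}$. If $f$ is the restriction of a function in $C_c^\infty(\mathbb R^{m+1})$, then $A_nf\to\Tr f$ in $L_1(\mathbb R^m)$. By density, $\Tr f=\sum_nD_nf$ for all $f\in W^1_1(\mathbb R^{m+1}_+)$.

Let $A=[0,1)^m$. Each operator $f\mapsto(D_nf)|_A$ has finite rank. As in Lemma~\ref{Lm.systems}(1), a Rademacher sequence on $A$ therefore defines oscillating functionals. Theorem~\ref{Th.L1} gives \eqref{eq.lower} with $\gamma=1$.
\end{proof}

\end{document}
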